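\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\sd}{\mathcal{D}}
\newcommand{\qt}{\mathcal{T}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\xx}{{\mathbf{x}}}
\newcommand{\yy}{{\mathbf{y}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The Kauffman skein algebra of the torus via quantum tori]{The Kauffman skein algebra of the torus\\ via quantum tori}
\author{Claude}
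\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Morton--Pokorny--Samuelson presentation of the Kauffman (BMW) skein algebra of the torus. A state sum maps this algebra to quantum tori, where the generators become power sums and the relations take one line to check. A dimension count shows that the map is injective. The same count proves the basis theorem on which the presentation depends.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The \emph{skein algebra} of a surface $F$ consists of linear combinations of framed links in $F\times[0,1]$, taken up to local relations and multiplied by placing one link above another. For the torus it has been computed for each of the three classical choices of relations. Frohman and Gelca \cite{FG00} treated the Kauffman bracket, and Morton and Samuelson \cite{MS17} the Homflypt relations. The algebra $\sd$ defined by the two-variable Kauffman relations was described by Morton, Pokorny and Samuelson \cite{MPS19}, and the purpose of this paper is to give a simpler proof of their result.

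\begin{theoremintro}[\cite{MPS19}; see Theorem \ref{thm:presentation}]\label{thm:main}
Over $\Q(s,v)$, the algebra $\sd$ is presented by the generators $D_\xx$, for $0\neq\xx\in\Z^2$, and the relations
\[
[D_\xx,D_\yy]=(s^d-s^{-d})(D_{\xx+\yy}-D_{\xx-\yy}),\qquad D_\xx=D_{-\xx},
\]
where $d=\det(\xx,\yy)$.
\end{theoremintro}

In particular, $\sd$ is the enveloping algebra of the Lie algebra spanned by the $D_\xx$. These generators are exactly those of \cite{MPS19}. They are simple closed curves when $\xx$ is primitive, and in general they are built from the symmetrizers of the BMW algebras.

The proof in \cite{MPS19} first establishes two special families of relations. One comes from a recursion for the symmetrizers. The other uses expansions in hook idempotents, identities lifted from the Homflypt skein, and a computation in the affine BMW algebra. An induction on $|d|$, with several cases, gives the remaining relations. Finally, the completeness of the relations is deduced from a Kauffman analogue of Przytycki's basis theorem \cite{Prz92}, which is stated without proof in \cite[\S6.2]{MPS19}. We know of no other proof of Theorem \ref{thm:main}.

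We use none of these steps, and we compute no commutator in the skein. Instead we prove two facts.
\begin{enumerate}
\item The $\so_{2N}$ vertex model, refined to remember the homology class of each state, is an algebra map to a quantum torus. Up to an additive constant, it sends $D_\xx$ to a power sum $\sum_{i=1}^N (X_i^{\xx}+X_i^{-\xx})$.
\item The span of the links of length at most $\ell$ has dimension at most the number of ordered monomials of length at most $\ell$ in the $D_\xx$. By Nakayama's lemma this can be checked at $s=v=1$, where it is a statement about homotopy classes of loops.
\end{enumerate}
Ordered monomials in the power sums are independent as $N\to\infty$. So the two facts together show that ordered monomials in the $D_\xx$ are a basis and that the state sum is faithful. All the relations can then be read off in the quantum torus.

Beyond the definitions, we quote two standard results, neither of which involves the torus: the $\so_{2N}$ invariant of tangles in a square, and the character of the simple module whose highest weight is a multiple of that of the vector representation. They are stated as Theorems \ref{thm:rt} and \ref{thm:weyl}.

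The method has several precedents. The Kauffman bracket skein algebra of the torus was embedded in a quantum torus in \cite{FG00} (see also Sallenave \cite{Sal99}). The diagrammatic proof of the Frohman--Gelca formula by Queffelec and Russell \cite{QR14}, which uses oriented curves, is the closest relative of our argument. For $GL_N$ and $SL_N$ skeins of the torus in terms of quantum tori, see \cite{GJV24}. Our state sum is an orthogonal counterpart of Turaev's coproduct \cite{Tur91,GG26}, which extends a formula of Jaeger, and of the maps to the skein of a covering surface in \cite{NY20,ELPS25}. The passage from links to homotopy classes in the classical limit is also taken from \cite{Tur91}. Related basis theorems were proved by Lieberum \cite{Lie99} for surfaces with boundary, and by Gao, Rui and Song \cite{GRS20} for the affine Kauffman category, in the latter case using quantum groups.

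The paper is arranged as follows. Section \ref{sec:background} contains definitions and three short lemmas. In Section \ref{sec:presentation} we deduce the theorem from facts (1) and (2), whose proofs occupy Sections \ref{sec:statesum} and \ref{sec:bound}.

\section{Symmetrizers and quantum tori}\label{sec:background}

This section recalls the elements $D_\xx$ and the action of tangles on tensor space, and introduces the power sums with which the $D_\xx$ will be compared.

\subsection{Notation and definitions}
Put $R:=\Q(s,v)$ and $\{n\}:=s^n-s^{-n}$. Let $\sigma$ be the crossing whose overstrand runs from bottom left to top right, and let $h$ be the tangle made of a cap $\cap$ below a cup $\cup$.

\begin{definition}
The \emph{Kauffman skein algebra} of an oriented surface $F$ is the $R$-span of the isotopy classes of framed unoriented links in $F\times[0,1]$, including the empty link, modulo the local relations
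\begin{gather}
\sigma-\sigma^{-1}=\{1\}(1-h),\label{eq:sk1}\\
(\text{curl of writhe }\pm1)=v^{\mp1}(\text{straight strand}),\qquad
\bigcirc=\delta:=1-\frac{v-v^{-1}}{s-s^{-1}}.\label{eq:sk2}
\end{gather}
Diagrams have the blackboard framing, and $LL'$ is $L$ placed over $L'$. We write $\cc$ for the (commutative) algebra of the annulus and $\sd$ for that of $T^2=\RR^2/\Z^2$.
\end{definition}

\subsection{The generators}
Tangles in a square with $n$ endpoints on the bottom and $n$ on the top, modulo the same relations, form the algebra $BMW_n$ \cite{BW89,Mur87}. It is generated by the copies $\sigma_i,h_i$ of $\sigma,h$ on strands $i$ and $i+1$. Its \emph{symmetrizer} (see e.g.\ \cite{BB01}) is the unique nonzero idempotent $f_n$ with
\begin{equation}\label{eq:sym}
\sigma_if_n=f_n\sigma_i=sf_n,\qquad h_if_n=f_nh_i=0\qquad(1\le i<n).
\end{equation}
Let $\hat f_n\in\cc$ be its closure in the annulus, with $\hat f_0=1$.

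\begin{definition}[\cite{MPS19}]\label{def:D}
The elements $D_k\in\cc$ are given by
\begin{equation}\label{eq:dk}
\sum_{k\ge1}\frac{D_k}{k}t^k=\ln\sum_{n\ge0}\hat f_nt^n.
\end{equation}
If $\xx=k\xx_0$ with $k\ge1$ and $\xx_0\in\Z^2$ primitive, then $D_\xx\in\sd$ is obtained by placing $D_k$ in an annular neighbourhood of a straight closed curve of class $\xx_0$.
\end{definition}

A half turn of the square reverses products and sends $\sigma_i,h_i$ to $\sigma_{n-i},h_{n-i}$, so it fixes $f_n$. Hence $D_{-\xx}=D_\xx$.

\begin{remark}
There is no generator $D_{\mathbf 0}$. This symbol occurs in the relations only when $d=0$, and in that case the right hand side is read as zero.
\end{remark}

\subsection{The vector representation}\label{sec:vector}
For $N\ge3$ let $\Lambda=\Z^N$, with orthonormal basis $\eps_1,\dots,\eps_N$ and the lexicographic order. Put $\Omega=\{\pm\eps_1,\dots,\pm\eps_N\}$ and $\rho=\sum_i(N-i)\eps_i$. Let $V$ be the vector representation of $U_s(\so_{2N})$ over $\Q(s)$; its set of weights is $\Omega$.

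\begin{theorem}[\cite{Tur88,Tur90,RT90}; the matrix is that of \cite{FRT90}]\label{thm:rt}
There is a monoidal functor $J$ from framed unoriented tangles, read upwards, to $U_s(\so_{2N})$-modules, which sends $n$ points to $V^{\otimes n}$ and respects \eqref{eq:sk1} and \eqref{eq:sk2} with $v=s^{1-2N}$. In a suitable weight basis $(e_\lambda)_{\lambda\in\Omega}$ of $V$,
\[
J(\cup)(1)=\sum_\lambda s^{(\rho,\lambda)}e_\lambda\otimes e_{-\lambda},\qquad
J(\cap)(e_\lambda\otimes e_\mu)=\mathbf 1_{\mu=-\lambda}\,s^{(\rho,\lambda)},
\]
\begin{align*}
J(\sigma)(e_\lambda\otimes e_\mu)={}&s^{(\lambda,\mu)}e_\mu\otimes e_\lambda
+\{1\}\mathbf 1_{\mu>\lambda}\,e_\lambda\otimes e_\mu\\
&-\{1\}\mathbf 1_{\mu=-\lambda}\sum_{\nu>\lambda}s^{(\rho,\lambda-\nu)}e_{-\nu}\otimes e_\nu .
\end{align*}
\end{theorem}

A matrix entry of $J(T)$ is specified by labelling the endpoints of the tangle $T$ with elements of $\Omega$.

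\begin{lemma}\label{lemma:entries}
The nonzero matrix entries have the following properties.
\begin{enumerate}
\item[(a)] The bottom labels and the top labels have the same sum.
\item[(b)] For $T=\sigma^{\pm1}$, the top label of the overstrand is at least its bottom label. If they are equal, then the two strands keep their labels $\lambda$ and $\mu$, and the entry is $s^{\pm(\lambda,\mu)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Module maps preserve weights, which gives (a). Write $J(\sigma)=PB$, where $P$ exchanges the tensor factors. Then $B(e_\lambda\otimes e_\mu)$ is $s^{(\lambda,\mu)}e_\lambda\otimes e_\mu$ plus terms whose first label exceeds $\lambda$. So $B^{-1}$ has the same triangular form, with the inverse diagonal. In both $PB$ and $J(\sigma^{-1})=B^{-1}P$, the first factor on which $B^{\pm1}$ acts belongs to the overstrand. This gives (b).
\end{proof}

A nonzero polynomial in $v$ over $\Q(s)$ has finitely many roots, so any element of $R$ can be evaluated at $v=s^{1-2N}$ for $N\gg0$, and a nonzero element has nonzero value for $N\gg0$. An identity in a skein follows from finitely many skein relations. Therefore $J$ may be applied to any given element of $BMW_n$, and to any given identity there, once $N$ is large enough.

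Let $H_n\subset(\C^{2N})^{\otimes n}$ be the space of symmetric tensors that are killed by contraction with the bilinear form. We write characters as Laurent polynomials in symbols $z^\nu$, $\nu\in\Lambda$.

\begin{theorem}[{\cite[\S19.5]{FH91}, \cite[Thm.\ 5.15]{Jan96}}]\label{thm:weyl}
The simple $\so_{2N}$-module of highest weight $n\eps_1$ is $H_n$, and its character is $\operatorname{ch}S^n\C^{2N}-\operatorname{ch}S^{n-2}\C^{2N}$. The simple $U_s(\so_{2N})$-module of highest weight $n\eps_1$ has the same character.
\end{theorem}

As a generating function, this reads
\begin{equation}\label{eq:char}
\sum_{n\ge0}\operatorname{ch}(H_n)\,t^n=(1-t^2)\prod_{\lambda\in\Omega}(1-z^\lambda t)^{-1}.
\end{equation}

\begin{lemma}\label{lemma:char}
For fixed $n$ and $N\gg0$, the image $W$ of the idempotent $J(f_n)$ has character $\operatorname{ch}(H_n)$.
\end{lemma}
\begin{proof}
Write $f_n$ as a polynomial in the $\sigma_i$ and $h_i$. Since $f_n^2=f_n\ne0$, equation \eqref{eq:sym} shows that this polynomial takes the value $1$ at $\sigma_i=s$, $h_i=0$. The generators act by these scalars on the highest weight vector $e_{\eps_1}^{\otimes n}$, so this vector lies in the submodule $W$. Theorem \ref{thm:weyl} now gives $\dim W_\nu\ge\dim(H_n)_\nu$ for each weight $\nu$.

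On the other hand, $W_\nu$ lies in the common kernel of the operators $J(\sigma_i)-s$ and $J(h_i)$ on $(V^{\otimes n})_\nu$. Their matrices have entries in $\Z[s^{\pm1}]$, and at $s=1$ their common kernel is $(H_n)_\nu$. Specialization cannot lower the dimension of a kernel, so $\dim W_\nu\le\dim(H_n)_\nu$.
\end{proof}

\subsection{Power sums in quantum tori}\label{sec:tori}
The group $H_1(T^2;\Lambda)=\Z^2\otimes\Lambda$ carries the intersection form $\langle\xx\otimes\lambda,\yy\otimes\mu\rangle=\det(\xx,\yy)(\lambda,\mu)$. The \emph{quantum torus} $\qt_N$ is the $\Q(s)$-algebra with basis $X^\alpha$, for $\alpha\in\Z^2\otimes\Lambda$, and product
\[
X^\alpha X^\beta=s^{\langle\alpha,\beta\rangle}X^{\alpha+\beta}.
\]
To treat all large $N$ at once, let $\qt:=\prod_N\qt_N\big/\bigoplus_N\qt_N$, so that two sequences are identified if they agree for $N\gg0$. Evaluation at $v=s^{1-2N}$ makes $\qt$ an $R$-algebra.

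\begin{definition}
For $\xx\in\Z^2$, the \emph{power sum} $p_\xx\in\qt$ is the sequence
\[
p_\xx:=\sum_{\lambda\in\Omega}X^{\xx\otimes\lambda}-c_\xx,
\]
where $c_\xx=2$ if $\xx\in2\Z^2$ and $c_\xx=0$ otherwise.
\end{definition}

Choose one vector from each pair $\pm\xx\ne0$, and totally order the chosen vectors. An \emph{ordered word} is a weakly increasing sequence $w=(\xx_1,\dots,\xx_r)$ of them, with $r\ge0$. We put $p_w=p_{\xx_1}\cdots p_{\xx_r}$ and $D_w=D_{\xx_1}\cdots D_{\xx_r}$.

\begin{lemma}\label{lemma:power}
The power sums have the following properties.
\begin{enumerate}
\item[(a)] $[p_\xx,p_\yy]=\{d\}(p_{\xx+\yy}-p_{\xx-\yy})$, where $d=\det(\xx,\yy)$.
\item[(b)] The $p_w$, for $w$ an ordered word, are linearly independent over $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $[p_\xx,p_\yy]=\sum_{\lambda,\mu}\{d\,(\lambda,\mu)\}X^{\xx\otimes\lambda+\yy\otimes\mu}$. Only the terms with $\mu=\pm\lambda$ survive, and $c_{\xx+\yy}=c_{\xx-\yy}$. This proves (a).

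In a nontrivial combination $\sum a_wp_w$, choose $w=(\xx_1,\dots,\xx_r)$ with $a_w\ne0$ and $r$ maximal. For $N\gg0$ consider the coefficient of $X^\alpha$, where $\alpha=\sum_{i=1}^r\xx_i\otimes\eps_i$. Each term of a power sum involves at most one $\eps_i$. So a product of at most $r$ power sums can contribute only if it has exactly $r$ factors, and these supply $\xx_1\otimes\eps_1,\dots,\xx_r\otimes\eps_r$ in some order. Thus only $p_w$ contributes. As the $\eps_i$ are orthogonal, the coefficient is a positive integer times $a_w(s,s^{1-2N})$, which is nonzero for $N\gg0$.
\end{proof}

\section{The presentation}\label{sec:presentation}

We now state the two propositions on which the argument rests and derive the main theorem from them. They are proved, independently of each other, in Sections \ref{sec:statesum} and \ref{sec:bound}.

\begin{proposition}\label{prop:map}
There is an $R$-algebra map $\Phi:\sd\to\qt$ with $\Phi(D_\xx)=p_\xx$ for all $\xx\neq0$.
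\end{proposition}

Let $\Gamma\subset T^2$ be the union of the two coordinate circles through the origin. The \emph{length} of a link in general position is the number of points at which its diagram meets $\Gamma$. Let $\sd_\ell\subset\sd$ be the span of the links of length at most $\ell$. Write $|(a,b)|=|a|+|b|$, and $|w|=\sum_i|\xx_i|$ for $w=(\xx_1,\dots,\xx_r)$. The number $m_\ell$ of ordered words with $|w|\le\ell$ is finite.

\begin{proposition}\label{prop:bound}
For every $\ell\geq 0$ we have $\dim_R\sd_\ell\le m_\ell$.
\end{proposition}

\begin{theorem}\label{thm:presentation}
The elements $D_w$, for $w$ an ordered word, form a basis of $\sd$, and $\Phi$ is injective. The algebra $\sd$ is presented by the generators $D_\xx$ and the relations
\begin{equation}\label{eq:relations}
[D_\xx,D_\yy]=\{\det(\xx,\yy)\}(D_{\xx+\yy}-D_{\xx-\yy}),\qquad D_\xx=D_{-\xx}.
\end{equation}
\end{theorem}
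\begin{proof}
By \eqref{eq:dk}, $D_k$ is a combination of products $\hat f_{n_1}\cdots\hat f_{n_j}$ with $\sum n_i=k$. So $D_{k\xx_0}$ is a combination of diagrams made of $k$ parallel straight curves of class $\xx_0$, with a tangle inserted in a small box away from $\Gamma$. These have length $|k\xx_0|$. Lengths add under multiplication, so $D_w\in\sd_{|w|}$.

The $D_w$ are linearly independent, because their images $p_w$ are. Since $m_\ell$ of them lie in $\sd_\ell$, Proposition \ref{prop:bound} shows that these form a basis of $\sd_\ell$. Every link lies in some $\sd_\ell$, so the $D_w$ form a basis of $\sd$. The map $\Phi$ takes this basis to an independent set, and is therefore injective. The commutation relations now follow from Lemma \ref{lemma:power}(a), and we have already seen that $D_\xx=D_{-\xx}$.

Let $A$ be the abstract algebra defined by \eqref{eq:relations}. In $A$, exchanging two adjacent generators changes a monomial by monomials with fewer factors, so the ordered monomials span $A$. The natural map $A\to\sd$ sends this spanning family to a basis, so it is an isomorphism.
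\end{proof}

\section{The state sum}\label{sec:statesum}

Here we prove Proposition \ref{prop:map}. We define $\Phi$, check that it is multiplicative, and evaluate it on the generators.

\subsection{Construction}
Fix a direction of irrational slope on $T^2$ and rotate all pictures so that it is horizontal. This gives a meaning to ``upwards'' at every point, and no straight closed curve is horizontal. Call a diagram \emph{generic} if its horizontal tangencies are nondegenerate maxima and minima, none of them at a crossing. Its \emph{vertices} are its maxima, minima and crossings, so near a vertex it looks like $\cap$, $\cup$ or $\sigma^{\pm1}$. Removing the vertices leaves the \emph{edges}, some of which may be circles. We orient every edge upwards.

A \emph{state} $\phi$ labels each edge with an element of $\Omega$. Its weight $\operatorname{wt}(\phi)\in\Z[s^{\pm1}]$ is the product, over the vertices, of the corresponding matrix entries of $J(\cap)$, $J(\cup)$ and $J(\sigma^{\pm1})$. We consider only states of nonzero weight. By Lemma \ref{lemma:entries}(a), the labelled edges of such a state form a $1$-cycle with coefficients in $\Lambda$. Let $[\phi]\in\Z^2\otimes\Lambda$ be its homology class, and for a generic diagram $L$ put
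\[
\Phi_N(L):=\sum_\phi\operatorname{wt}(\phi)\,X^{[\phi]}\in\qt_N .
\]

\begin{lemma}
The sequence $(\Phi_N)$ defines an $R$-linear map $\Phi:\sd\to\qt$.
\end{lemma}
\begin{proof}
The sum is unchanged by deformations through generic diagrams. By general position, it remains to consider the birth of a maximum and a minimum, the passage of an extremum through a crossing, the second and third Reidemeister moves, and the relations \eqref{eq:sk1} and \eqref{eq:sk2}, which account for the first Reidemeister move. Each of these is a linear relation among diagrams that agree outside a small box and enter it only through its top and bottom.

Fix the labels outside the box. All states extending them, on any of the diagrams involved, have the same homology class, since two of them differ by a cycle in the box. Summing over the labels inside the box gives a matrix entry of $J(T)$, where $T$ is the tangle in the box. By Theorem \ref{thm:rt}, these entries satisfy the required relation with $v=s^{1-2N}$.
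\end{proof}

\subsection{Products}

\begin{lemma}
The map $\Phi$ is an algebra map.
\end{lemma}
\begin{proof}
The empty diagram is sent to $1$. Consider a state $\phi$ of a generic diagram formed by placing $L$ over $L'$, and call a crossing of $L$ with $L'$ \emph{mixed}. At each vertex, take the sum of the outgoing labels minus the sum of the incoming labels, counting only edges that lie on $L$. These differences add up to zero, since each edge that leaves a vertex also enters one. The difference is zero at a vertex of $L$ itself, by Lemma \ref{lemma:entries}(a). It is nonnegative at a mixed crossing, by Lemma \ref{lemma:entries}(b), because $L$ is the overstrand. Hence it is zero at every mixed crossing.

So both strands keep their labels $\lambda,\mu$ at each mixed crossing, and $\phi$ is the same thing as a pair of states $\psi$ of $L$ and $\psi'$ of $L'$. A mixed crossing $\sigma^{\pm1}$ has weight $s^{\pm(\lambda,\mu)}$, and the sign is the local intersection number of the upward edge of $L$ with the upward edge of $L'$. The product of these weights is thus $s^{\langle[\psi],[\psi']\rangle}$, and
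\[
\Phi_N(LL')=\sum_{\psi,\psi'}\operatorname{wt}(\psi)\operatorname{wt}(\psi')\,s^{\langle[\psi],[\psi']\rangle}X^{[\psi]+[\psi']}=\Phi_N(L)\Phi_N(L').\qedhere
\]
\end{proof}

\subsection{The images of the generators}

\begin{proof}[Proof of Proposition \ref{prop:map}]
It remains to compute $\Phi(D_{k\xx_0})$ for primitive $\xx_0$. Since $D_{-\xx}=D_\xx$ and $p_{-\xx}=p_\xx$, we may assume that $\xx_0$ points upwards. Let $\hat T$ be the closure along $\xx_0$ of an $n$-strand tangle $T$, drawn as $n$ parallel straight curves with $T$ inserted in a small box. There are no vertices outside the box, so a state has the same labels $\lambda_1,\dots,\lambda_n$ at the bottom and top of the box. Its cycle lies in the annulus and has class $\xx_0\otimes(\lambda_1+\dots+\lambda_n)$. Therefore
\[
\Phi_N(\hat T)=\sum_{\nu\in\Lambda}\operatorname{tr}\big(J(T)\,\big|\,(V^{\otimes n})_\nu\big)\,z^\nu,\qquad z^\nu:=X^{\xx_0\otimes\nu}.
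\]
Here $z^\nu z^{\nu'}=z^{\nu+\nu'}$, because $\det(\xx_0,\xx_0)=0$. The trace of an idempotent is its rank, so Lemma \ref{lemma:char} gives $\Phi(\hat f_n)=\operatorname{ch}(H_n)$. Applying $\Phi$ to \eqref{eq:dk} and using \eqref{eq:char}, we obtain
\[
\sum_{k\ge1}\frac{\Phi(D_{k\xx_0})}{k}t^k=\ln(1-t^2)-\sum_{\lambda\in\Omega}\ln(1-z^\lambda t).
\]
Comparing coefficients gives $\Phi(D_{k\xx_0})=\sum_\lambda z^{k\lambda}-1-(-1)^k=p_{k\xx_0}$.
\end{proof}

\section{The dimension bound}\label{sec:bound}

Here we prove Proposition \ref{prop:bound}. We work over a local subring of $R$ in which $s$ and $v$ can both be set equal to $1$. Put $u=(v-1)/(s-1)$, so that $R=\Q(u)(s)$. Let $\oo\subset R$ be the localization of $\Q(u)[s]$ at the prime $(s-1)$, and let $\mm$ be its maximal ideal. Then $s$ and $v$ are units congruent to $1$ modulo $\mm$, and
\[
\{1\}\in\mm,\qquad \delta=1-u\,\frac{s(v+1)}{v(s+1)}\in\oo .
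\]
Fix $\ell$, and let $M\subset\sd$ be the $\oo$-span of the links of length at most $\ell$.

\begin{lemma}\label{lemma:finite}
The $\oo$-module $M$ is finitely generated.
\end{lemma}
\begin{proof}
Cutting along $\Gamma$ turns a diagram of length at most $\ell$ into a tangle in a square with at most $2\ell$ endpoints. Up to isotopy there are finitely many ways to place these endpoints and pair them off. We now use the usual argument with descending diagrams. By switching crossings, a tangle can be made to consist of unknotted components lying in separate layers, in a prescribed order. By \eqref{eq:sk2}, such a tangle is determined by its pairing, up to a factor $v^i\delta^j\in\oo$. By \eqref{eq:sk1}, each switch changes the tangle by an $\oo$-combination of tangles with the same endpoints and fewer crossings. Induction on the number of crossings shows that one link for each placement and pairing suffices to generate $M$.
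\end{proof}

\begin{lemma}\label{lemma:homotopy}
Homotopic links of length at most $\ell$ are equal in $M/\mm M$.
\end{lemma}
\begin{proof}
The four diagrams in \eqref{eq:sk1} have the same length if the crossing is away from $\Gamma$. Since $\{1\}$ and $v-1$ lie in $\mm$, switching a crossing or changing the framing of a link of length at most $\ell$ does not affect its class in $M/\mm M$. So it suffices to join the two links by a generic homotopy during which the length never exceeds $\ell$.

The projection of a component to $T^2$ is a pair of maps $\RR/\Z\to\RR/\Z$, and the length is the total number of zeros of all these maps. We deform them one at a time. Let $g$ be one of them, of degree $k$; its zeros are simple. Between two consecutive zeros of opposite sign, a lift of $g$ to $\RR$ leaves an integer and returns to it without meeting any other integer. Pushing this arc across that integer cancels the two zeros and creates no others. When no such pair remains, $g$ has exactly $|k|$ zeros, all of the same sign. Slide them to the zeros of $\theta\mapsto k\theta+\frac12$, and then interpolate linearly between matching lifts of the two maps. This creates no new zeros.

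Both links can be deformed in this way to the same collection of linear loops, at a common height in $[0,1]$. Following one deformation by the reverse of the other gives a homotopy with at most $\ell$ zeros at all times. The zeros are simple except at finitely many births and deaths, which we may take to be nondegenerate, so this bound survives a small perturbation. After such a perturbation, the homotopy is an isotopy apart from finitely many crossing switches away from $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
For each ordered word $w=(\xx_1,\dots,\xx_r)$, perturb a union of linear loops to get a link $L_w$ of length $|w|$ whose components have classes $\pm\xx_1,\dots,\pm\xx_r$.

Let $L$ be any link of length at most $\ell$. Suppose it has $j$ contractible components, and let $w$ list the classes of the others. A circle map of degree $k$ has at least $|k|$ zeros, so $|w|\le\ell$. The link $L$ is homotopic to the union of $L_w$ and $j$ small unknots, so $L=\delta^jL_w$ in $M/\mm M$ by Lemma \ref{lemma:homotopy}. Thus the $m_\ell$ links $L_w$ with $|w|\le\ell$ span $M/\mm M$. By Lemma \ref{lemma:finite} and Nakayama's lemma they generate $M$ over $\oo$, and hence they span $\sd_\ell$ over $R$.
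\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:presentation} shows that $\dim\sd_\ell=m_\ell$, so the links $L_w$ are also a basis of $\sd$. This is a basis indexed by multisets of nontrivial unoriented homotopy classes, as asserted for the torus by the analogue of Przytycki's theorem in \cite[\S6.2]{MPS19}.
\end{remark}

\begin{thebibliography}{ELPS25}

\bibitem[BB01]{BB01} A. Beliakova and C. Blanchet, \emph{Skein construction of idempotents in Birman--Murakami--Wenzl algebras}, Math. Ann. \textbf{321} (2001), 347--373.

\bibitem[BW89]{BW89} J. Birman and H. Wenzl, \emph{Braids, link polynomials and a new algebra}, Trans. Amer. Math. Soc. \textbf{313} (1989), 249--273.

\bibitem[ELPS25]{ELPS25} T. Ekholm, P. Longhi, S. Park, and V. Shende, \emph{Skein traces from curve counting}, arXiv:2510.19041.

\bibitem[FG00]{FG00} C. Frohman and R. Gelca, \emph{Skein modules and the noncommutative torus}, Trans. Amer. Math. Soc. \textbf{352} (2000), 4877--4888.

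\bibitem[FH91]{FH91} W. Fulton and J. Harris, \emph{Representation theory: a first course}, Grad. Texts in Math., vol. 129, Springer, 1991.

\bibitem[FRT90]{FRT90} L. Faddeev, N. Reshetikhin, and L. Takhtajan, \emph{Quantization of Lie groups and Lie algebras}, Leningrad Math. J. \textbf{1} (1990), 193--225.

\bibitem[GG26]{GG26} J. R. G\'omez Garc\'ia, \emph{HOMFLY parabolic restriction, defect skein theory and the Turaev coproduct}, arXiv:2601.03196.

\bibitem[GJV24]{GJV24} S. Gunningham, D. Jordan, and M. Vazirani, \emph{Skeins on tori}, arXiv:2409.05613.

\bibitem[GRS20]{GRS20} M. Gao, H. Rui, and L. Song, \emph{A basis theorem for the affine Kauffman category and its cyclotomic quotients}, arXiv:2006.09626.

\bibitem[Jan96]{Jan96} J. C. Jantzen, \emph{Lectures on quantum groups}, Grad. Stud. Math., vol. 6, Amer. Math. Soc., 1996.

\bibitem[Lie99]{Lie99} J. Lieberum, \emph{Skein modules of links in cylinders over surfaces}, arXiv:math/9911174.

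\bibitem[MPS19]{MPS19} H. Morton, A. Pokorny, and P. Samuelson, \emph{The Kauffman skein algebra of the torus}, arXiv:1909.11208.

\bibitem[MS17]{MS17} H. Morton and P. Samuelson, \emph{The HOMFLYPT skein algebra of the torus and the elliptic Hall algebra}, Duke Math. J. \textbf{166} (2017), 801--854.

\bibitem[Mur87]{Mur87} J. Murakami, \emph{The Kauffman polynomial of links and representation theory}, Osaka J. Math. \textbf{24} (1987), 745--758.

\bibitem[NY20]{NY20} A. Neitzke and F. Yan, \emph{$q$-nonabelianization for line defects}, arXiv:2002.08382.

\bibitem[Prz92]{Prz92} J. Przytycki, \emph{Skein module of links in a handlebody}, Topology '90, de Gruyter, 1992, pp. 315--342.

\bibitem[QR14]{QR14} H. Queffelec and H. M. Russell, \emph{Chebyshev polynomials and the Frohman--Gelca formula}, arXiv:1403.3716.

\bibitem[RT90]{RT90} N. Reshetikhin and V. Turaev, \emph{Ribbon graphs and their invariants derived from quantum groups}, Comm. Math. Phys. \textbf{127} (1990), 1--26.

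\bibitem[Sal99]{Sal99} P. Sallenave, \emph{Structure of the Kauffman bracket skein algebra of $T^2\times I$}, J. Knot Theory Ramifications \textbf{8} (1999), 367--372.

\bibitem[Tur88]{Tur88} V. Turaev, \emph{The Yang--Baxter equation and invariants of links}, Invent. Math. \textbf{92} (1988), 527--553.

\bibitem[Tur90]{Tur90} V. Turaev, \emph{Operator invariants of tangles, and $R$-matrices}, Math. USSR-Izv. \textbf{35} (1990), 411--444.

\bibitem[Tur91]{Tur91} V. Turaev, \emph{Skein quantization of Poisson algebras of loops on surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{24} (1991), 635--704.

\end{thebibliography}

\end{document}
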